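\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\def\D{\mathcal{D}}
\def\A{\mathbb{A}}
\def\B{\mathbb{B}}
\def\F{\mathcal{F}}
\def\Lin{\mathcal{L}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}

\begin{document}
\title{Compact four dimensional Cotton spaces of generic Weyl type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A Cotton space is a Riemannian manifold whose Weyl tensor is divergence free. The known compact examples in dimension $4$ are Einstein, conformally flat, or conformal to local products of surfaces. We show that this list is incomplete. For every $N\ge1$ we construct on $(S^1\times S^3)\#N(S^2\times S^2)$ a Cotton metric which is not Einstein and whose half Weyl tensors have simple spectrum on a dense open set. These manifolds carry no metric of the second or third kind.
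\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(M^4,g)$ be an oriented Riemannian manifold with Weyl tensor $W=W^++W^-$. When $g$ is Einstein the second Bianchi identity gives
\begin{equation}\label{cotton}
\delta W=0,
\end{equation}
which amounts to the vanishing of the Cotton tensor. Solutions of \eqref{cotton} are called \emph{Cotton spaces}, or manifolds with harmonic Weyl tensor \cite[Chapter 16]{besse}. The conformally invariant version of this condition, $\delta W=\iota_\zeta W$ for some vector field $\zeta$, defines the \emph{conformal $C$-spaces}. Gover and Nagy \cite{GN} proved that compact four dimensional conformal $C$-spaces are locally conformally Cotton. This leaves the Cotton spaces themselves to be understood, and they point out that no classification is available.

As far as we know, each compact four dimensional Cotton space in the literature belongs to one of three families:
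\begin{itemize}
\item[(a)] Einstein metrics;
\item[(b)] conformally flat metrics;
\item[(c)] metrics conformal to one which is locally a product of two surfaces. If such a local product $g_0$ has nowhere vanishing scalar curvature $s$, then $s^{-2}g_0$ is Cotton.
\end{itemize}
The gap between this list and a classification was located by Derdzi\'nski \cite{der83}. At points where a Cotton metric is not Einstein, $W^+$ and $W^-$ have the same spectrum. A repeated eigenvalue on an open set of such points leads locally to (b) or (c). What remains is the \emph{generic} case of three distinct eigenvalues. It does occur on non-compact manifolds \cite{DP}, and the issue is whether compactness rules it out. We show that it does not.

\begin{teo}\label{Main1}
For every $N\ge1$ the manifold
$$M_N=(S^1\times S^3)\,\#\,N(S^2\times S^2)$$
carries a smooth Cotton metric $g$ such that:
\begin{itemize}
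\item[(i)] $g$ is not Einstein;
\item[(ii)] on a dense open set, $W^+$ and $W^-$ each have three distinct eigenvalues;
\item[(iii)] $g$ is invariant under a two-torus, and is Ricci flat on a non-empty open set.
\end{itemize}
\end{teo}

By (ii), no open subset of $(M_N,g)$ is conformally flat or conformal to a product of surfaces. The underlying manifolds are also out of reach of those two constructions.

\begin{coro}\label{Main2}
The manifold $M_N$ admits no metric in the families {\rm (b)} and {\rm (c)}, and no Einstein metric of non-negative scalar curvature. The metric of Theorem \ref{Main1} is not conformally Einstein, and its Bach tensor vanishes on an open set but not identically.
\end{coro}

Cotton metrics of constant scalar curvature are those with harmonic curvature. Among compact oriented four-manifolds, they are Einstein when the signature is non-zero \cite{bou}, and non-trivial examples of type (c) were found in \cite{der88}. Their classification has been reduced in part to a question in real algebraic geometry \cite{der25}. We do not settle that problem, since our construction gives no control on the scalar curvature.

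The metrics are obtained by joining two pieces. The first, the \emph{core}, is a region in the Riemannian version of the periodic Schwarzschild solution of Myers \cite{myers} and Korotkin and Nicolai \cite{KN}, distorted by an external field in the sense of Geroch and Hartle \cite{GH}. It is Ricci flat and asymptotic to a Kasner metric. The second piece, the \emph{cap}, is a Cotton metric of cohomogeneity one which closes up the Kasner end smoothly. The mismatch between the two is exponentially small when the period of the core is small. To remove it we use the fact that, for the torus invariant metrics considered here, \eqref{cotton} reduces to a determined system of mixed elliptic and hyperbolic type. Torus symmetry has recently produced new compact Einstein four-manifolds as well \cite{LS,ozuch}; those results are not used below.

Section 2 derives the reduced system, and section 3 describes the cap and the core. In section 4 we compute the Cauchy data that the core induces on a characteristic curve. The matching problem is solved in section 5. The final section establishes smoothness and proves Theorem \ref{Main1} and Corollary \ref{Main2}.

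\section{Cotton spaces and related structures}
\subsection{Static metrics}
We write $\bullet$ for the Kulkarni--Nomizu product, with the conventions of \cite{GN}. In dimension $4$ the transformation law of $\delta W$ shows that $f^2g_0$ is Cotton if and only if $\delta(fW)=0$ with respect to $g_0$. A symmetric tensor $T$ is called Codazzi when $\nabla T$ is totally symmetric.

\begin{lema}\label{static}
Let $(Y^3,\bar g)$ have trace-free Ricci tensor $E$, and let $f$ be a positive function on $Y$. Then $f^2(\bar g+d\phi^2)$ is Cotton if and only if $fE$ is Codazzi. The eigenvalues of $W^\pm$ are those of $-\frac12f^{-2}E$.
\end{lema}
\begin{proof}
The Weyl tensor of $\bar g+d\phi^2$ restricts to $\frac12E\bullet\bar g$ on $TY$. It satisfies $W(\cdot,\partial_\phi,\cdot,\partial_\phi)=-\frac12E$, and its components with exactly one entry $\partial_\phi$ vanish. This gives the eigenvalues. With $T=fE$, the components of $\delta(fW)$ that do not vanish automatically are, up to constant factors, $\operatorname{div}T$ and
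$$\nabla_iT_{kl}-\nabla_lT_{ki}+(\operatorname{div}T)_i\,\bar g_{kl}-(\operatorname{div}T)_l\,\bar g_{ki}.$$
A trace-free Codazzi tensor is divergence free, and the claim follows.
\end{proof}

\subsection{The axisymmetric equations}
From now on
\begin{equation}\label{gbar}
\bar g=e^{2P}dr^2+e^{2Q}dz^2+e^{2L}d\theta^2,
\end{equation}
where $P,Q,L$ are functions of $(r,z)$ which are even and periodic in $z$. Let $e_1,e_2,e_3$ be the associated orthonormal frame. The sectional curvatures of the coordinate planes are
\begin{equation}\label{sec}
\begin{split}
K_{12}&=-e^{-2P}(Q_{rr}+Q_r^2-P_rQ_r)-e^{-2Q}(P_{zz}+P_z^2-P_zQ_z),\\
K_{13}&=-e^{-2P}(L_{rr}+L_r^2-P_rL_r)-e^{-2Q}P_zL_z,\\
K_{23}&=-e^{-2Q}(L_{zz}+L_z^2-Q_zL_z)-e^{-2P}Q_rL_r.
\end{split}
\end{equation}
The only off-diagonal Ricci component is a multiple of $L_{rz}+L_rL_z-P_zL_r-Q_rL_z$. For a further function $y<\frac12$, also even and periodic in $z$, put $j=1-2y$ and consider the system
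\begin{align}
jL_{rz}&=y_zL_r+y_rL_z,\label{e1}\\
jP_z&=y_z+(1-3y)(1-y)L_z,\label{e2}\\
jQ_r&=y_r+(2-3y)yL_r,\label{e3}\\
0&=jK_{12}-(1-y)K_{23}+yK_{13}.\label{e4}
\end{align}
Equation \eqref{e1} says that $yL_r\,dr+(1-y)L_z\,dz$ is closed. By parity it has a periodic primitive $\nu$.

\begin{pro}\label{reduce}
If \eqref{e1}--\eqref{e4} hold and $K_{13}>K_{23}$, then $f^2(\bar g+d\phi^2)$ is Cotton for
\begin{equation}\label{f}
f=\mathrm{const}\cdot\frac{je^{-3\nu}}{K_{13}-K_{23}},
\end{equation}
and $E$ is a nowhere vanishing multiple of $\operatorname{diag}(1-3y,\,3y-2,\,1)$. Conversely, if $f^2(\bar g+d\phi^2)$ is Cotton and $E$ has this form, then \eqref{e1}--\eqref{e4} and \eqref{f} hold.
\end{pro}
\begin{proof}
For orthogonal coordinates with metric $\sum H_i^2dx_i^2$, a diagonal tensor with eigenvalues $T_i$ is Codazzi exactly when $\partial_iT_l=(T_i-T_l)\partial_i\log H_l$ for $i\ne l$. Take $T=\pm e^{-3\nu}\operatorname{diag}(1-3y,3y-2,1)$ with $\nu$ an arbitrary function of $(r,z)$. The conditions on $T_3$ read $\nu_r=yL_r$ and $\nu_z=(1-y)L_z$. Given these, the conditions on $T_1$ and $T_2$ are \eqref{e2} and \eqref{e3}.

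Since $(1-3y)(1-y)+(2-3y)y=j$, equations \eqref{e1}--\eqref{e3} give $P_zL_r+Q_rL_z=L_{rz}+L_rL_z$, so $E$ is diagonal. Now
$$E_1-E_3=K_{12}-K_{23},\qquad E_2-E_1=K_{23}-K_{13},$$
whereas $T_1-T_3=-3yT_3$ and $T_2-T_1=-3jT_3$. Thus $E$ is proportional to $T$ precisely when \eqref{e4} holds, and the factor is given by \eqref{f}. Both assertions follow from Lemma \ref{static}.
\end{proof}

We need a form of the system that is regular where the $\theta$-circles collapse. Set
$$D=r\partial_r,\quad \D=r^{-1}\partial_r,\quad y=r^2v,\quad L=\log r+\lambda,\quad u=2v+Dv,\quad p=1+r^2\D\lambda,$$
so that $u=\D y$ and $p=DL$.

\begin{lema}\label{regular}
For $r>0$ the system \eqref{e1}--\eqref{e4} is equivalent to
\begin{align}
&j\D\lambda_z=pv_z+u\lambda_z,\label{r1}\\
&jP_z=r^2v_z+(1-3y)(1-y)\lambda_z,\label{r2}\\
&j\D Q=u+(2-3y)vp,\label{r3}\\
&v_{rr}+5\D v+3(1-y)v\lambda_{rr}-\big(u+3(1-y)vp\big)\D P+G_1\notag\\
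&\qquad+e^{2P-2Q}\Big[v_{zz}-3(1-y)v\lambda_{zz}-Q_z\big(v_z-3(1-y)v\lambda_z\big)+G_2\Big]=0.\label{r4}
\end{align}
Here $G_1$ is a polynomial in $r^2,v,u,\D\lambda,j^{-1}$, and $G_2$ is a quadratic form in $(v_z,\lambda_z)$ whose coefficients are polynomials in $r^2,v,j^{-1}$.
\end{lema}
\begin{proof}
The first three equations are immediate. Insert \eqref{sec} into \eqref{e4}, and eliminate $Q_{rr}$ and $P_{zz}$ by differentiating \eqref{e3} and \eqref{e2}. The result is $e^{-2P}\mathcal R+e^{-2Q}\mathcal Z=0$, where
\begin{align*}
\mathcal R&=y_{rr}+3y(1-y)L_{rr}-P_r\big(y_r+3y(1-y)L_r\big)+\mathcal R',\\
\mathcal Z&=y_{zz}-3y(1-y)L_{zz}-Q_z\big(y_z-3y(1-y)L_z\big)+\mathcal Z',\\
\mathcal R'&=(2-6y)y_rL_r+2y_rQ_r+jQ_r^2-(1-y)Q_rL_r+yL_r^2,\\
\mathcal Z'&=(6y-4)y_zL_z+2y_zP_z+jP_z^2-(1-y)L_z^2+yP_zL_z.
\end{align*}
By \eqref{e3}, $r^2\mathcal R'$ equals $p\,Dy-p^2y$ plus terms at least quadratic in $(y,Dy)$. Hence $r^2\mathcal R'-(Dy-y)$ is $r^4$ times a polynomial in $r^2,v,u,\D\lambda,j^{-1}$. We also have $r^2L_{rr}=r^2\lambda_{rr}-1$ and
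$$r^2y_{rr}+ry_r-4y=r^4(v_{rr}+5\D v).$$
So $r^{-2}\mathcal R$ is the first line of \eqref{r4}. By \eqref{e2}, $\mathcal Z'$ is a quadratic form in $(y_z,L_z)$ which vanishes when $y=y_z=0$. Thus $G_2=r^{-2}\mathcal Z'$ is as stated.
\end{proof}

Equations \eqref{r1}--\eqref{r3} transport $\lambda,P,Q$ along the coordinate lines, which are characteristics, while \eqref{r4} is elliptic in $v$. Throughout, $F\lesssim G$ means $F\le\mathrm{const}\cdot G$ with a constant independent of the parameters $\delta,\ell,k$ introduced below. We write $F\asymp G$ when both $F\lesssim G$ and $G\lesssim F$. The letter $c$ denotes positive constants of the same kind.

\section{The two models}
\subsection{Weyl metrics}
We recall a classical family of Ricci flat metrics \cite{weyl}. Let $U(\rho,z)$ be an axisymmetric harmonic function on a domain of $\mathbb R^3$, and let $\gamma$ solve
\begin{equation}\label{gamma}
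\gamma_\rho=\rho(U_\rho^2-U_z^2),\qquad \gamma_z=2\rho U_\rho U_z.
\end{equation}
Then
$$g_U=e^{2U}d\theta^2+e^{-2U}\big(e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\big)$$
is Ricci flat. It has the form $f^2(\bar g+d\phi^2)$, with
\begin{equation}\label{optical}
f=\rho e^{-U},\qquad \bar g=\rho^{-2}e^{2\gamma}(d\rho^2+dz^2)+e^{2L}d\theta^2,\qquad L=2U-\log\rho.
\end{equation}
The choice $U=\frac13\log\rho$, $\gamma=\frac19\log\rho$ gives a Kasner metric. In the coordinate $r=\rho^{-1/3}$ it is the solution
\begin{equation}\label{kasner}
y=\tfrac49,\qquad e^P=3r^{-4/3},\qquad e^Q=r^{8/3},\qquad L=\log r
\end{equation}
of \eqref{e1}--\eqref{e4}, and $(K_{12},K_{13},K_{23})=-r^{-2}e^{-2P}(8,\frac43,\frac83)$.

\subsection{The cap}
\begin{lema}\label{cap}
There exist $r_0>0$ and, for all small $\delta>0$, a $z$-independent solution $(v_\delta,P_\delta,Q_\delta)$ of \eqref{r1}--\eqref{r4} on $[0,r_0]$, with $\lambda=0$, having the following properties.
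\begin{itemize}
\item[(i)] It agrees with \eqref{kasner} on $[r_0/2,r_0]$, and $y\le\frac49$ everywhere.
\item[(ii)] It is smooth in $(r^2,\delta)$, and the derivatives of $v_\delta$ with respect to $r^2$ are bounded independently of $\delta$.
\item[(iii)] With $\varrho_\delta=(r^2+\delta^2)^{1/2}$,
$$v\asymp u+3(1-y)v\asymp\varrho_\delta^2,\qquad e^P\asymp\varrho_\delta^{12/7},\qquad e^Q\asymp1,$$
$$|\D P|\lesssim\varrho_\delta^{-2},\qquad|\D Q|\lesssim1,\qquad K_{13}-K_{23}\gtrsim1.$$
\end{itemize}
\end{lema}
\begin{proof}
For $z$-independent functions with $L=\log r$, the system reduces to $DQ=\beta$ and $DP=\kappa-\beta$, where
\begin{equation}\label{ode}
\beta=\frac{Dy+(2-3y)y}{j},\qquad \kappa=\frac{j\,(D\beta+2\beta^2-2\beta)}{Dy+3y(1-y)}.
\end{equation}
Moreover $K_{13}-K_{23}=\kappa r^{-2}e^{-2P}$. We may therefore prescribe $y$, provided that the denominator of $\kappa$ and $\kappa$ itself are positive.

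Start from $y_*=\frac49r^4/(1+r^4)$. Then $Dy_*=4y_*-9y_*^2$, so that
$$\beta=6y_*,\qquad \kappa=\frac{(1-2y_*)(12+18y_*)}{7-12y_*}>0.$$
As $r\to\infty$ we have $(y_*,Dy_*,D^2y_*)\to(\frac49,0,0)$, where $\kappa=\frac43$. For large $R$ we can thus modify $y_*$ on $[R,\infty)$, by a cut-off in $r/R$, to a function $y_0\le\frac49$ which equals $\frac49$ for $r\ge2R$ and retains both positivity conditions. Fix such an $R>2$, let $r_0=4R$, and put
$$y_\delta=y_0+\tfrac49\delta^2r^2\chi_0(r),$$
where the cut-off $\chi_0$ equals $1$ on $[0,1]$ and $0$ beyond $2$. Integrate for $P$ and $Q$ starting from the values \eqref{kasner} at $r_0$.

Away from $r=0$ everything converges smoothly as $\delta\to0$. Near $r=0$ we have $y_\delta=\frac49r^2(r^2+\delta^2)+O(r^8)$. The numerator and the denominator of $\kappa$ are $(D^2-4)y$ and $(D+3)y$, up to terms quadratic in $(y,Dy,D^2y)$. Hence
$$\kappa=\frac{12r^2}{7r^2+5\delta^2}\big(1+O(\varrho_\delta^4)\big),\qquad\beta=O(r^2\varrho_\delta^2),$$
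and both are smooth functions of $r^2$. It follows that $P=\frac67\log(7r^2+5\delta^2)+O(1)$, and the remaining claims are immediate.
\end{proof}

We fix $r_0$ and put $\rho_0=r_0^{-3}$.

\subsection{The core}
Let $\ell>0$. On the axis $\rho=0$ place \emph{rods} of length $\ell/3$, centred at the points of $\ell\mathbb Z$. Their indicator function is $\frac13+\sum_{k>0}c_k\cos kz$, with $k\in\frac{2\pi}{\ell}\mathbb Z$ and $|c_k|\le2$. Denoting the modified Bessel functions by $\I_m$ and $\K_m$, the periodic Schwarzschild potential \cite{myers,KN} is
\begin{equation}\label{mkn}
U_\ell=\tfrac13\log\rho+O_\ell,\qquad O_\ell=-\sum_{k>0}c_k\K_0(k\rho)\cos kz.
\end{equation}
It is harmonic off the rods, and locally it differs by a harmonic function from their Newtonian potential with line density $\frac12$. Also $U_\ell(\rho,z)=\frac13\log\ell+U_1(\rho/\ell,z/\ell)$.

The smooth extension in the next lemma is well known; compare \cite{GH}.

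\begin{lema}\label{core}
Let $V$ be axisymmetric, harmonic, even and $\ell$-periodic in $z$, on a solid cylinder containing $\{\rho\le\rho_0\}$. Let $U=U_\ell+V$ and $\gamma(\rho_0,0)=\frac19\log\rho_0$. For suitable periods of $\theta$ and $\phi$ the metric $g_U$ extends smoothly over $\rho=0$, with the $\theta$-circles collapsing on the rods and the $\phi$-circles on the gaps between them. There is $c_0>0$ such that the period of $\theta$ is $(c_0+o(1))\ell^{4/9}$ when $\ell$ and the $C^1$ norm of $V$ tend to zero.
\end{lema}
\begin{proof}
By \eqref{gamma}, $\gamma$ is even and $\ell$-periodic. Let $z_0$ be the right end of a rod, and write $\rho=s_1s_2$, $z-z_0=\frac12(s_1^2-s_2^2)$. Near this rod and the following gap, their outer end points excepted, $U=\log s_1+\tilde U$ with $\tilde U$ harmonic and smooth in $(\rho^2,z)$. The potential $\log s_1$ gives the flat metric. Expanding \eqref{gamma}, we obtain
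$$g_U=e^{2\tilde U}s_1^2d\theta^2+e^{-2\tilde U}s_2^2d\phi^2+e^{2(\gamma_1+\gamma_2-\tilde U)}(ds_1^2+ds_2^2).$$
Here $\gamma_2$ solves \eqref{gamma} for $\tilde U$ and vanishes on the axis, while the cross term $\gamma_1$ satisfies
$$\partial_{s_1}\gamma_1=2s_2\tilde U_\rho,\qquad\partial_{s_2}\gamma_1=-2s_2\tilde U_z.$$
All these functions are smooth in $(s_1^2,s_2^2)$. Furthermore $\gamma_1-2\tilde U$ is constant on $s_1=0$, and $\gamma_1$ is constant on $s_2=0$. These are the conditions for smoothness on $\mathbb R^2\times\mathbb R^2$, for a unique choice of the two periods. Reflection and translation in $z$ show that the same periods serve for all rods and gaps.

The period of $\theta$ is $2\pi\lim_{\rho\to0}\rho e^{\gamma-2U}$, taken along $z=0$. For $V=0$, scaling gives $(c_0+o(1))\ell^{1+1/9-2/3}$. On $z=0$ we have $\gamma_\rho=\rho U_\rho^2$, and $\rho\,\partial_\rho U_\ell$ is bounded independently of $\ell$. So adding $V$ changes the logarithm of the period by $O(\|V\|_{C^1})$.
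\end{proof}

\section{The Cauchy data of the core}
Put $\eta_0=\rho_0/4$. Let $\A^s$ be the space of $\ell$-periodic functions $F=\sum F_ke^{ikz}$ for which
$$\|F\|_s=\sum_k(1+|k|)^se^{\eta_0|k|}|F_k|$$
is finite. These norms are submultiplicative. For $w\in\A^3$ even and small, let $\Gamma_w$ be the curve $\rho=\rho_0+w(z)$. Functions on $\Gamma_w$ are regarded as functions of $z$.

From $\K_m(x)=\int_0^\infty e^{-x\cosh t}\cosh(mt)\,dt$ we get
\begin{equation}\label{bessel}
\|\K_m(k(\rho_0+w))\|_s\le\K_m\big(k(\rho_0-\|w\|_s)\big).
\end{equation}
Consequently the restriction to $\Gamma_w$ of any fixed derivative of $O_\ell$ depends analytically on $w$, and has size $O(e^{-c/\ell})$ in $\A^2$. Here and below, analytic maps are defined on balls of radius independent of $\ell$, and extend holomorphically to the complexified balls with bounds independent of $\ell$.

\begin{lema}\label{external}
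For small even $w\in\A^3$ and even $d\in\A^2$ of mean zero, there is an axisymmetric harmonic function $V(w,d)$ on $\{\rho\le\rho_0+\eta_0/2\}$, even and $\ell$-periodic in $z$ and linear in $d$, such that $V_{zz}-d$ is constant on $\Gamma_w$. It depends analytically on $(w,d)$ in the uniform norm, and so do the restrictions of $V,V_\rho,V_z,V_{\rho z},V_{zz}$ to $\Gamma_w$ in the norm of $\A^2$. Moreover
\begin{equation}\label{V0}
V(0,d)=-\sum_{k\ne0}\frac{d_k}{k^2}\,\frac{\I_0(|k|\rho)}{\I_0(|k|\rho_0)}\,e^{ikz}.
\end{equation}
\end{lema}
\begin{proof}
We first construct $Y=V_{zz}$. Substitute $\rho=t+\chi(t)w(z)$ for $t\in[\rho_0/2,\rho_0]$, where $\chi$ vanishes near $\rho_0/2$ and $\chi(\rho_0)=1$. We solve Laplace's equation with $Y=d$ at $t=\rho_0$, and with the condition at $t=\rho_0/2$ that $Y_k$ have the Cauchy data of a multiple of $\I_0(|k|t)$.

For $w=0$ and right hand side $F$ the modes decouple. The maximum principle gives $\sup|Y_k|\le|d_k|+k^{-2}\sup|F_k|$ for $k\neq0$, and the equation then bounds $|k|^{-1}Y_k'$ and $k^{-2}Y_k''$ by a multiple of the same quantity. The mode $k=0$ is elementary. So the problem is uniformly invertible if $Y,Y_t,Y_{tt},F$ are measured in $\A^2,\A^1,\A^0,\A^0$, with $\sup_t$ taken inside the sum over $k$. A Neumann series gives the solution for small $w$, analytically in $w$. Subtract a constant so that $Y$ has mean zero on $\rho=\rho_0/2$. Then $Y$ continues inwards as $\sum_{k\neq0}a_k\I_0(|k|\rho)e^{ikz}$.

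Let $N_k=\K_0(|k|\rho)e^{-ikz}$ and $\partial_n=\partial_\rho-w'\partial_z$. By Green's identity, $a_k$ is the mean value over $\Gamma_w$ of $\rho(N_k\partial_nY-Y\partial_nN_k)$. Together with \eqref{bessel} this yields
$$|a_k|\lesssim|k|\,e^{-|k|(\rho_0+\eta_0-\|w\|_0)}\|d\|_2.$$
For $\|w\|_0\le\eta_0/4$ the series therefore converges on $\rho\le\rho_0+\eta_0/2$, and by unique continuation it represents $Y$ up to $\Gamma_w$. Put $V=-\sum a_kk^{-2}\I_0(|k|\rho)e^{ikz}$.

On $\Gamma_w$ we know that $Y\in\A^2$ and $Y_\rho,Y_z\in\A^1$. Along this curve, Laplace's equation gives
$$(\rho V_{\rho z})'=\rho(Y_\rho-w'Y_z),\qquad(\rho V_\rho)'=\rho(V_{\rho z}-w'Y),$$
$$(V_z)'=Y+w'V_{\rho z},\qquad V'=V_z+w'V_\rho.$$
These identities successively control the non-constant modes of the other restrictions in $\A^2$. Their mean values are controlled by the uniform bound on $V$ and interior estimates.
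\end{proof}

Take $U=U_\ell+V(w,d)+\mathrm{const}$, normalised by $U(\rho_0,0)=\frac13\log\rho_0$, and $\gamma(\rho_0,0)=\frac19\log\rho_0$. Near $\rho=\rho_0$ the metric $\bar g$ of \eqref{optical} is close to the Kasner one, for which $E$ has simple eigenvalues. So $E$ has an eigendirection $d\rho=\Theta\,dz$ close to $\partial_z$, and its eigenvalues define a function $y$ as in Proposition \ref{reduce}. By \eqref{gamma}, both $\Theta$ and $y$ are real analytic functions of $(\rho,U_\rho,U_z,U_{\rho z},U_{zz})$, and $\Theta$ is odd in $z$.

We require $\Gamma_w$ to be tangent to this eigendirection:
$$w'=\Theta|_{\Gamma_w},\qquad w(0)=0.$$
The right hand side is analytic in $(w,d)$ with values in $\A^2$. It vanishes for all $w$ if $d=0$ and $O_\ell$ is omitted. Differentiation is a uniform isomorphism from the even $w\in\A^3$ with $w(0)=0$ to the odd elements of $\A^2$. The implicit function theorem thus determines $w=w(d)$ for small $\ell$ and $d$, and we write $\Gamma=\Gamma_{w(d)}$.

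By symmetry the nearby integral curves of the eigendirection are also graphs of even periodic functions. Label each of them by the value $r$ of $e^L$ at its point with $z=0$; then $\Gamma=\{r=r_0\}$, and $r$ increases towards the rods. Extend the function $z|_\Gamma$ so as to be constant along the orthogonal curves. In these coordinates $\bar g$ has the form \eqref{gbar}, with $\lambda(r,0)=0$. By Proposition \ref{reduce} it solves \eqref{r1}--\eqref{r4}.

We call the following quantities the \emph{data of the core}:
\begin{itemize}
\item[(a)] the restrictions $y^c,\,y_1^c,\,\lambda^c,\,Q^c$ of $y,\,e_1y,\,\lambda,\,Q$ to $\Gamma$;
\item[(b)] the number $P^c=P(r_0,0)$;
\item[(c)] the function $y^m(r)=y(r,0)$, on a fixed small interval $J\subset(r_0/2,2r_0)$ around $r_0$.
\end{itemize}

\begin{pro}\label{data}
The data depend analytically on $d$, with $y^c,\lambda^c\in\A^2$, $y_1^c,Q^c\in\A^1$ and $y^m\in C^2(J)$. Omitting $O_\ell$ changes the data, and their first derivatives in $d$, by $O(e^{-c/\ell})$. With $O_\ell$ omitted, $d=0$ gives the data of \eqref{kasner}. The derivative at $d=0$ then acts diagonally on the modes $k\ne0$, and
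\begin{equation}\label{symbol}
\dot y^c_k=-\tfrac32\rho_0^2\big(1+O(|k|^{-1})\big)d_k,\quad
(\dot y^c_1)_k=-e^{-Q}|k|\big(1+O(|k|^{-1})\big)\dot y^c_k,\quad
\dot\lambda^c_k=O(|k|^{-1})d_k.
\end{equation}
\end{pro}
\begin{proof}
The restriction of $\gamma$ to $\Gamma$ is obtained by integrating \eqref{gamma} along $\Gamma$, the integrand being odd. We have $e^{Q^c}=\rho^{-1}e^\gamma(1+w'^2)^{1/2}$ and $\lambda^c=2U-\log\rho-\log r_0$. By \eqref{e3},
$$e_1y=j\,e_1Q-(2-3y)y\,e_1L.$$
Here $e_1Q$ is the geodesic curvature of $\Gamma$, an analytic function of $w,w',w'',\gamma,U_\rho,U_z$. The quantities $P^c$ and $y^m$ are computed from $U$ on $z=0$, near $\rho=\rho_0$. The first three assertions now follow from Lemma \ref{external} and \eqref{bessel}.

At the Kasner metric, the variation of $U$ is \eqref{V0} plus a constant, and $\dot w_k=O(|k|^{-1})d_k$ because $\Theta$ involves at most second derivatives of $U$. This gives the estimate for $\dot\lambda^c$. The function $y$ is constant for the Kasner metric, so moving $\Gamma$ does not affect $y^c$ or $y_1^c$ to first order. From \eqref{gamma} we get $\gamma_{\rho\rho}+\gamma_{zz}=-U_\rho^2-U_z^2$. Hence, modulo terms in $V$ and $V_\rho$,
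$$\dot K_{12}=0,\qquad\dot K_{13}=2e^{-2Q}V_{zz},\qquad\dot K_{23}=-2e^{-2Q}V_{zz}.$$
Since $K_{13}+K_{23}-2K_{12}=\frac43\rho^{-2}e^{-2Q}$, linearising \eqref{e4} gives
$$\dot y=-\tfrac32\rho^2V_{zz}+h(\rho)V_\rho$$
for a fixed smooth function $h$. No term in $V$ survives, as $y$ depends only on derivatives of $U$. Finally $e_1=-e^{-Q}\partial_\rho$ and $\I_0'(x)/\I_0(x)=1+O(1/x)$, whence \eqref{symbol}.
\end{proof}

\section{The matching problem}
\subsection{The setting}
Put $\delta_*=\ell^{7/27}$, so that $\delta_*^{12/7}=\ell^{4/9}$. The cap closes up smoothly at $r=0$ when $\theta$ has period $2\pi e^{P_\delta(0)}\asymp\delta^{12/7}$. We can therefore fix $\Lambda>1$ such that, for all small $\ell$,
\begin{equation}\label{ends}
2\pi e^{P_\delta(0)}<\tfrac12c_0\ell^{4/9}\ \text{ if }\delta=\delta_*/\Lambda,\qquad
2\pi e^{P_\delta(0)}>2c_0\ell^{4/9}\ \text{ if }\delta=\Lambda\delta_*.
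\end{equation}
From now on $\delta\in[\delta_*/\Lambda,\Lambda\delta_*]$ and $\varrho=\varrho_{\delta_*}\asymp\varrho_\delta$. Let $\omega=e^{P_\delta-Q_\delta}\asymp\varrho^{12/7}$, and define
$$\eta(r)=\eta_0-\sigma\int_r^{r_0}\varrho^{12/7}.$$
The constant $\sigma>0$ is fixed so small that $\eta\ge\eta_0/2$ and $\eta'\le\omega/2$. Let $\B^s$ be the algebra of functions of $(r,z)$ with continuous Fourier coefficients on $[0,r_0]$ and finite norm
$$\sum_k(1+|k|)^s\sup_r\,e^{\eta(r)|k|}|F_k(r)|.$$
The radius of analyticity $\eta$ decreases in the direction in which \eqref{r1} will be integrated. This device comes from the abstract Cauchy--Kovalevskaya theorem \cite{nir}.

The unknown is $X=(v-v_\delta,\ \lambda,\ P-P_\delta,\ Q-Q_\delta,\ d)$. All its components are even in $z$, we require $\lambda(r,0)=0$, and $d\in\A^2$ has mean zero. The norm of $X$ is the sum of the norms implicit in the following list, where hats denote differences from the cap:
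\begin{gather*}
\hat v\in\B^2,\quad\hat v_r\in\B^1,\quad\hat v_{rr},\D\hat v\in\B^0;\qquad
\lambda,\D\lambda\in\B^2,\quad\lambda_{rr}\in\B^1;\\
\hat P\in\B^2,\quad\D\hat P\in\B^1;\qquad\hat Q,\D\hat Q\in\B^1;\qquad d\in\A^2.
\end{gather*}
Let $\Pi$ remove the mean value in $z$, and let $\chi$ be a cut-off supported in $J$ and equal to $1$ near $r_0$. We seek a solution of \eqref{r1}--\eqref{r4} such that
\begin{equation}\label{line}
v(r,0)=v_\delta(r)+r^{-2}\chi(r)\big(y^m(r)-\tfrac49\big),\qquad P(r_0,0)=P^c,
\end{equation}
and such that, on $r=r_0$,
\begin{equation}\label{bc}
\Pi(y-y^c)=0,\qquad\Pi(e^{-P}y_r-y_1^c)=0,\qquad\Pi(\lambda-\lambda^c)=0,\qquad Q=Q^c.
\end{equation}

We write all these equations as $\F(X)=0$. Denoting the residuals of \eqref{r1}--\eqref{r4} by $F_1,\dots,F_4$, of which the first two are odd in $z$ and the other two even, the target space is given by
$$F_1\in\B^1,\ DF_1\in\B^0;\qquad F_2\in\B^1,\ \D F_2\in\B^0;\qquad F_3\in\B^1;\qquad F_4\in\B^0.$$
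The residuals of \eqref{bc} are measured in $\A^2,\A^1,\A^2,\A^1$ respectively. The first residual $F$ of \eqref{line} is measured by $\sup(|F|+|F_{rr}|+|\D F|)$.

By Lemma \ref{regular}, Lemma \ref{cap} and Proposition \ref{data}, $\F$ is smooth on a ball of fixed radius, and its second derivative is bounded there by a fixed power of $\ell^{-1}$. Let $\Lin$ be the derivative at $X=0$ of the map obtained by omitting $O_\ell$. Then
\begin{equation}\label{small}
\|\F(0)\|+\|d\F(0)-\Lin\|\lesssim e^{-c/\ell}.
\end{equation}

\subsection{The linear estimate}
\begin{pro}\label{linear}
For small $\ell$ the operator $\Lin$ is invertible, and $\|\Lin^{-1}\|$ is bounded by a fixed power of $\ell^{-1}$.
\end{pro}
\begin{proof}
The equations for a mode $k\ne0$ involve no other mode, and we may take $k>0$. Put
$$\xi=k\omega,\qquad b=e^{-k\eta},\qquad\varepsilon=\ell^{8/27}.$$
Since $k\ge2\pi/\ell$ and $\omega\varrho\gtrsim\delta_*^{19/7}=\ell^{19/27}$, we have
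\begin{equation}\label{scales}
\frac1{\xi\varrho}\lesssim\varepsilon,\qquad\xi\lesssim k\eta'\le\frac\xi2,\qquad|\xi'|+k|\eta''|\lesssim\frac\xi\varrho.
\end{equation}
For a function $\psi(r)$ let $[\psi]$ be the least constant such that
$$|\psi|\le[\psi]\,b,\qquad|\psi'|\le[\psi]\,\xi b,\qquad|\psi''|+|\D\psi|\le[\psi]\,\xi^2b.$$

\emph{Step 1: a scalar problem.} Let $\mathcal P=\partial_r^2+5\D-\xi^2$, and let $h\ge\frac9{10}\xi(r_0)$ be a constant. The problem
$$\mathcal P\psi=F,\qquad\psi'(0)=0,\qquad(\psi'+h\psi)(r_0)=G$$
is uniquely solvable, since the regular solution of $\mathcal P\psi=0$ is positive and increasing. We claim that $[\psi]\lesssim1$ whenever $|F|\le\xi^2b$ and $|G|\le(\xi b)(r_0)$.

For small $\ell$, \eqref{scales} gives $\mathcal Pb\le-\frac12\xi^2b$ on $(0,r_0]$. We also have $b'(0)<0$ and $b'+hb\ge\frac25\xi b$ at $r_0$. Hence $\pm\psi-3b$ has no positive maximum, that is $|\psi|\le3b$. The functions $\xi$ and $b$ vary by bounded factors on intervals of length $1/\xi$. Where $r\xi\le2$, integrating $(r^5\psi')'=r^5(\xi^2\psi+F)$ gives $|\psi'|\lesssim r\xi^2b$. Elsewhere, rescaling an interval of length $1/\xi$ gives $|\psi'|\lesssim\xi b$. The equation then bounds $\psi''$, and the claim is proved.

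\emph{Step 2: the modes $k\ne0$.} Denote the $k$-th coefficients of the variations by dots, and leave out the inhomogeneous terms for the moment. All coefficients below are those of the cap. Equations \eqref{r1}, \eqref{r2} and \eqref{r4} become
\begin{align}
j\D\dot\lambda&=\dot v+u\dot\lambda,\label{l1}\\
j\dot P&=r^2\dot v+(1-3y)(1-y)\dot\lambda,\label{l2}\\
\mathcal P\dot v&=-3(1-y)v\,(\dot\lambda_{rr}+\xi^2\dot\lambda)+\big(u+3(1-y)v\big)\D\dot P+S,\label{l3}
\end{align}
where $S$ is a linear combination of $\dot v$, $D\dot v$ and $\D\dot\lambda$ with coefficients $O(\varrho^{-2})$. Note that $\dot Q$ does not occur. It is determined afterwards by \eqref{r3} and its value at $r_0$.

By \eqref{symbol}, the first condition in \eqref{bc} determines $d_k$ from $\dot v(r_0)$, with $|d_k|\asymp|\dot v(r_0)|$. Since $y_r=0$ at $r_0$ for the cap, the next two conditions become
$$(\dot v'+h\dot v)(r_0)=0\quad\text{with}\quad h=\xi(r_0)\big(1+O(k^{-1})\big),\qquad\dot\lambda(r_0)=O(k^{-1})\,\dot v(r_0).$$
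So $\dot v$ determines $\dot\lambda$ and $\dot P$ linearly. Suppose that $[\dot v]\le1$. By \eqref{scales},
$$\int_r^{r_0}t\,b(t)\,dt\le b(r)\,\sup_t\frac{t}{k\eta'(t)}\lesssim\varepsilon\,b(r).$$
The coefficients of \eqref{l1} are bounded and $k^{-1}\lesssim\varepsilon$, so integration from $r_0$ gives $|\dot\lambda|\lesssim\varepsilon b$. Then \eqref{l1}, \eqref{l2} and their derivatives give
$$|\D\dot\lambda|\lesssim b,\qquad|\dot\lambda_{rr}|+|\D\dot P|\lesssim(1+r\xi)\,b\lesssim\xi\varrho\,b.$$
The right hand side of \eqref{l3} is therefore bounded by a multiple of
$$(\varepsilon\xi^2+\xi\varrho+\xi\varrho^{-1})\,b\lesssim\varepsilon\,\xi^2b.$$
By Step 1, the equation for $\dot v$ has the form $(\mathrm{Id}+\mathcal T)\dot v=\text{data}$, where $\mathcal T$ has norm $O(\varepsilon)$ with respect to $[\,\cdot\,]$. It is uniquely solvable for small $\ell$.

Now restore the inhomogeneous terms. The residuals $F_1,F_2$ enter \eqref{l1}, \eqref{l2} divided by $ik$, and they enter \eqref{l3} through $\dot\lambda,\dot\lambda_{rr},\D\dot\lambda,\D\dot P$. Our choice of target norms shows that $k^2[\dot v]$ is at most a fixed power of $\ell^{-1}$ times the norm of the $k$-th mode of the right hand side. The power accounts for the factors $\omega^{-1}$ and $\varrho^{-1}$. The formulas above and \eqref{r3} then give bounds of the same kind for $\dot\lambda,\dot P,\dot Q,d_k$ in the norms defining $X$. These can be summed over $k$.

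\emph{Step 3: the mode $k=0$.} The conditions $\dot\lambda(r,0)=0$ and \eqref{line} express the mean values of $\dot\lambda$ and $\dot v$ in terms of the other modes and the data. Equations \eqref{r1} and \eqref{r2} are odd and impose nothing. The mean value of the linearisation of \eqref{r4} determines that of $\D\dot P$, whose coefficient satisfies $u+3(1-y)v\gtrsim\delta_*^2$. The constant of integration is fixed by \eqref{line}. Finally \eqref{r3} and \eqref{bc} determine the mean value of $\dot Q$. Each operation is bounded by a fixed power of $\ell^{-1}$.
\end{proof}

\begin{coro}\label{solve}
For small $\ell$ and each $\delta\in[\delta_*/\Lambda,\Lambda\delta_*]$ there is a solution $X_\delta$ of $\F(X)=0$ with $\|X_\delta\|\lesssim e^{-c/\ell}$, depending continuously on $\delta$. It satisfies $v>0$, $y<\frac12$ and $K_{13}>K_{23}$.
\end{coro}
\begin{proof}
By \eqref{small} and Proposition \ref{linear}, the map $X\mapsto X-\Lin^{-1}\F(X)$ is a contraction of a ball of radius $e^{-c/\ell}$, for a smaller $c$. It depends continuously on $\delta$, and the spaces do not depend on $\delta$. By \eqref{sec}, the change in $K_{13}-K_{23}$ is bounded by a power of $\ell^{-1}$ times $\|X\|$. The inequalities thus follow from Lemma \ref{cap}.
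\end{proof}

\section{Regularity and the compact examples}
\begin{pro}\label{smooth}
The functions $v,\lambda,P,Q$ given by Corollary \ref{solve} are smooth in $(r^2,z)$ on $[0,r_0]\times\mathbb R$. They agree with those of the core to infinite order along $r=r_0$.
\end{pro}
\begin{proof}
Put $x=r^2$, so that $\D=2\partial_x$, $u=2v+2xv_x$ and $p=1+2x\lambda_x$. Let $\mathcal C^m$ denote the functions of class $C^m$ in $x\in[0,r_0^2]$ with values in the smooth functions of $z$. We show by induction that
\begin{equation}\label{ind}
v,\ \lambda,\ P,\ Q,\ xv_x,\ x\lambda_x\in\mathcal C^m.
\end{equation}
For $m=1$ this follows from the finiteness of $\|X\|$. Assume \eqref{ind} for some $m\ge1$.

Integrating \eqref{r1} from $z=0$ gives $\lambda\in\mathcal C^{m+1}$, and \eqref{r3} gives $Q\in\mathcal C^{m+1}$. Since $y=xv\in\mathcal C^{m+1}$, equation \eqref{r2} gives $P_z\in\mathcal C^{m+1}$. On the line $z=0$ we have $\lambda=0$, and $v$ is smooth by \eqref{line}. There \eqref{r4} can be solved for $P_x$, whose coefficient does not vanish. Hence $P\in\mathcal C^{m+1}$.

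Let $\mu=x\lambda_{xx}$. Equation \eqref{r4} now says that
\begin{equation}\label{boot}
xv_{xx}+3v_x+3(1-y)v\mu\in\mathcal C^m,
\end{equation}
while applying $x\partial_x$ to \eqref{r1} gives
$$j\mu_z-xv_z\mu-x^2v_{xx}\lambda_z\in\mathcal C^m.$$
Multiply \eqref{boot} by $x$ and use it to eliminate $x^2v_{xx}$. We obtain a linear ordinary differential equation in $z$ for $\mu$, with coefficients in $\mathcal C^m$ and with $\mu(x,0)=0$. Thus $\mu\in\mathcal C^m$, and $G=xv_{xx}+3v_x$ lies in $\mathcal C^m$ as well. As $v_x$ is bounded,
$$v_x(x,z)=\int_0^1t^2G(tx,z)\,dt.$$
So $v_x$ and $xv_{xx}$ belong to $\mathcal C^m$, which proves \eqref{ind} for $m+1$.

We turn to the comparison with the core. By \eqref{line}, the two solutions have the same $v(r,0)$ near $r_0$ and the same $P(r_0,0)$. The first three differences in \eqref{bc} are constant in $z$ and vanish at $z=0$, so they vanish identically. By \eqref{r2} the two functions $P$ agree on $r=r_0$. Hence so do $v,v_x,\lambda,P,Q$.

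These values determine all further derivatives along $r=r_0$, in the following order. Equation \eqref{r1} is a linear ordinary differential equation in $z$ for $\lambda_x$, with zero initial value. Then \eqref{r3} gives $Q_x$. Equation \eqref{r4} on $z=0$, together with the $x$-derivative of \eqref{r2}, gives $P_x$. The differential equation for $\mu$ gives $\lambda_{xx}$, and \eqref{r4} gives $v_{xx}$. Applying the last three steps to the successive $x$-derivatives of the system determines the full jets, which therefore coincide.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Main1}}: Fix $\ell$ small, and let $X_\delta$ be as in Corollary \ref{solve}. At $r=0$, equation \eqref{r2} reads $P_z=\lambda_z$, so $P-\lambda$ is constant there. Hence
$$\bar g=e^{2P}dr^2+r^2e^{2\lambda}d\theta^2+e^{2Q}dz^2$$
extends smoothly over $r=0$ when $\theta$ has period
$$2\pi e^{P(0,0)}=2\pi e^{P_\delta(0)}(1+o(1)).$$
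By Lemmas \ref{core} and \ref{external}, the core requires the period $(c_0+o(1))\ell^{4/9}$. Both quantities are continuous in $\delta$. In view of \eqref{ends} they are equal for some $\delta$, which we now fix. We give $\theta$ this period, give $\phi$ the period required by the core, and take $z$ modulo $N\ell$.

The functions $\nu$, $K_{13}$ and $K_{23}$ are smooth in $(r^2,z)$. So \eqref{f} defines a smooth positive function $f$ up to $r=0$, and $f^2(\bar g+d\phi^2)$ is a Cotton metric on $\{r\le r_0\}$ by Proposition \ref{reduce}. On the core, near $\Gamma$, the function $\rho e^{-U}$ is also given by \eqref{f}. For the right choice of the constant, Proposition \ref{smooth} shows that this metric joins smoothly along $\Gamma$ to the Ricci flat metric $g_U$ on $\{\rho\le\rho_0+w(z)\}$. We obtain a closed Cotton space $(M,g)$ with property (iii).

The orbit space of the torus is an annulus. The $\theta$-circles collapse along one boundary component. Along the other, the $\phi$-circles collapse, except on $N$ rods where the $\theta$-circles do. Without the rods this describes $S^1\times S^3$. Inserting a rod replaces an invariant neighbourhood $S^1\times B^3$ of a $\theta$-circle by $D^2\times S^2$. That circle bounds a disc on which $z$ and $\phi$ are constant, and the invariant framing is the one induced by this disc. Each rod thus contributes a summand $S^2\times S^2$, and $M\cong M_N$.

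For $0<r\le r_0$ we have $0<y<\frac12$, so $1-3y$, $3y-2$ and $1$ are distinct. By Lemma \ref{static} and Proposition \ref{reduce}, $W^\pm$ have simple spectrum there. The same holds on the part of the core near $\Gamma$. As the core is connected and real analytic, it holds on a dense open subset of the core. This proves (ii).

If $g$ were Einstein it would be Ricci flat, by (iii). Bochner's theorem would then make the Killing field $\partial_\theta$ parallel. This is impossible, since $\partial_\theta$ has zeros but does not vanish identically. \quad$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{Main2}}: We have $\pi_1(M_N)=\mathbb Z$ and $\chi(M_N)=2N$. By Goldman's theorem \cite{goldman}, a closed conformally flat manifold with virtually nilpotent holonomy is finitely covered by a sphere, a torus or a Hopf manifold. In particular its Euler characteristic vanishes if its fundamental group is infinite. This excludes (b).

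In case (c), de Rham's theorem would make the universal cover a product of two simply connected surfaces. But the second homology of the universal cover of $M_N$ has infinite rank. An Einstein metric of non-negative scalar curvature would make the non-zero class in $H^1(M_N,\mathbb R)$ parallel, forcing $\chi=0$.

If $e^{2\psi}g$ were Einstein, both it and $g$ would be Cotton, so that $\iota_{\nabla\psi}W=0$. In dimension $4$ we have $|\iota_XW|^2=\frac14|W|^2|X|^2$, so (ii) would force $\psi$ to be constant, contradicting (i). Lastly, a compact Bach flat conformal $C$-space of dimension $4$ is conformally Einstein or conformally flat \cite[Section 6]{GN}. The Bach tensor of $g$ therefore does not vanish identically, although it vanishes on the core. \quad$\Box$

\begin{rema}
The proof of Lemma \ref{cap} uses only open conditions on $y_0$ over the interval $[1,2]$. We may add to $y_0$ any smooth function supported there and small in $C^2$, so the construction involves an arbitrary function of one variable. This function enters the ratios of the eigenvalues of $W^\pm$.
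\end{rema}

\begin{thebibliography}{99}
\bibitem{besse} A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.
\bibitem{bou} J.-P. Bourguignon, \emph{Les vari\'et\'es de dimension 4 \`a signature non nulle dont la courbure est harmonique sont d'Einstein}, Invent. Math. 63 (1981), 263--286.
\bibitem{der83} A. Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. 49 (1983), 405--433.
\bibitem{der88} A. Derdzi\'nski, \emph{Riemannian metrics with harmonic curvature on 2-sphere bundles over compact surfaces}, Bull. Soc. Math. France 116 (1988), 133--156.
\bibitem{der25} A. Derdzi\'nski, \emph{Harmonic curvature in dimension four}, J. Korean Math. Soc. 62 (2025).
\bibitem{DP} A. Derdzi\'nski and P. Piccione, \emph{Maximally-warped metrics with harmonic curvature}, Contemp. Math. 756, Amer. Math. Soc., 2020.
\bibitem{GH} R. Geroch and J.~B. Hartle, \emph{Distorted black holes}, J. Math. Phys. 23 (1982), 680--692.
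\bibitem{goldman} W.~M. Goldman, \emph{Conformally flat manifolds with nilpotent holonomy and the uniformization problem for 3-manifolds}, Trans. Amer. Math. Soc. 278 (1983), 573--583.
\bibitem{GN} A.~R. Gover and P.-A. Nagy, \emph{Four dimensional conformal $C$-spaces}, Q. J. Math. 58 (2007), 443--462.
\bibitem{KN} D. Korotkin and H. Nicolai, \emph{A periodic analog of the Schwarzschild solution}, arXiv:gr-qc/9403029.
\bibitem{LS} M. Li and S. Sun, \emph{Compact toric Einstein four-manifolds}, arXiv:2610.10425.
\bibitem{myers} R.~C. Myers, \emph{Higher-dimensional black holes in compactified space-times}, Phys. Rev. D 35 (1987), 455--466.
\bibitem{nir} L. Nirenberg, \emph{An abstract form of the nonlinear Cauchy--Kowalewski theorem}, J. Differential Geom. 6 (1972), 561--576.
\bibitem{ozuch} T. Ozuch, \emph{Positive Einstein metrics on infinitely many four-manifolds}, arXiv:2610.08052.
\bibitem{weyl} H. Weyl, \emph{Zur Gravitationstheorie}, Ann. Physik 54 (1917), 117--145.
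\end{thebibliography}

\end{document}
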